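\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.4in]{geometry}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Jv}{J_{k}^{\mathit{vert}}}
\newcommand{\Jl}{\overline{J}{}_{k}^{\mathit{vert}}}
\newtheorem*{THM}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Slanted Vector Fields from Secant Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Darondeau's global generation theorem for the twisted tangent bundle to vertical \(k\)-jets, both for complete intersections and for complements of hypersurfaces with several components. The vector fields come from two explicit operations: truncating a Taylor expansion, and differentiating the slope of a secant line. The proof also lowers the pole order from \(5k-2\) to \(2k\), and needs no twist on the parameter space.

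\medskip
\noindent\textit{Keywords:} Slanted vector fields, vertical jets, logarithmic jets, secant lines, hyperbolicity.
\end{abstract}
\subjclass{32Q45, 14J70}
\maketitle

\section*{Introduction}

The \(k\)-jet of a holomorphic curve is its Taylor expansion up to order \(k\). A \textsl{jet differential} is a function of the \(k\)-jet that is a weighted homogeneous polynomial in the derivatives. On a projective manifold, a global jet differential vanishing on an ample divisor gives a differential equation satisfied by all entire curves (\cite{GG,Dem}).

\subsubsection{Differentiating the equations.}
Siu proposed to get more equations by letting the manifold vary in a family, and differentiating along meromorphic vector fields on the jets of the fibers (\cite{Siu04,Siu15}). These fields are \textsl{slanted}: they may move the fiber as well as the jet. Each differentiation uses up as much vanishing as the field has poles, so one wants fields of low pole order that span all directions.

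Fix positive integers \(n,d_{1},\dotsc,d_{c}\). Let \(V_{d}\) be the space of forms of degree \(d\) in \(Z_{0},\dotsc,Z_{n}\), and let \(S=\P(V_{d_{1}})\times\dotsb\times\P(V_{d_{c}})\). In \(\P^{n}\times S\) we have the universal complete intersection and the universal normal crossing divisor
\[
  \mathcal{Y}=\{P_{1}(Z)=\dotsb=P_{c}(Z)=0\},
  \qquad
  \mathcal{H}=\{P_{1}(Z)\dotsm P_{c}(Z)=0\}.
\]
A jet is \textsl{vertical} if its projection to \(S\) is constant. We write \(\Jv\) for the space of vertical \(k\)-jets of \(\mathcal{Y}\), and \(\Jl\) for the space of vertical logarithmic \(k\)-jets of \(\P^{n}\times S\) along \(\mathcal{H}\). The map \(\eta\) sends a jet to its origin. The jet of a curve \(f\) is \textsl{regular}, or non stationary, if \(f'(0)\neq0\).

\begin{THM}
Assume that \(1\leq k\leq\min(d_{1},\dotsc,d_{c})\).
\begin{itemize}
  \item {\normalfont(\textsl{Compact} case)} The global holomorphic sections of
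  \(T_{\Jv}\otimes\eta^{\star}\O_{\P^{n}}(2k)\)
  generate it at every regular jet.
  \item {\normalfont(\textsl{Logarithmic} case)} The global holomorphic sections of
  \(T_{\Jl}\otimes\eta^{\star}\O_{\P^{n}}(2k)\)
  generate it at every regular jet with origin outside \(\mathcal{H}\).
\end{itemize}
\end{THM}

The main theorem of Darondeau's paper \cite{Dar} asserts generation at the same points, with the twist \(\O_{\P^{n}}(5k-2)\otimes\O_{S}(1,\dotsc,1)\). It follows by tensoring with the pullback of the globally generated line bundle \(\O_{\P^{n}}(3k-2)\otimes\O_{S}(1,\dotsc,1)\).

Both spaces are smooth at the points in the statement, but may be singular elsewhere. Our sections are defined on the whole spaces: they are restrictions of twisted holomorphic vector fields on an ambient manifold that preserve the defining ideal.

\subsubsection{Earlier work.}
Siu's method grew out of the work of Clemens, Ein and Voisin (\cite{Cle,Ein,Voi}). P\u{a}un obtained the pole order \(7\) for \(k=2\) (\cite{Pau}). Rousseau obtained \(12\) for \(k=3\), and treated logarithmic cases by passing to a branched cover (\cite{Rou07,Rou09}). For hypersurfaces of dimension \(k\), Merker proved generation at all regular jets with pole order \(k^{2}+2k\) (\cite{Mer}), a result used for effective algebraic degeneracy in \cite{DMR}. Darondeau reached \(5k-2\) by means of geometric jet coordinates, an adjoint action and building-block vector fields. More recently, Cui, Hou, Liu and Xie (\cite{CHLX}) and Hou, Wang and Xie (\cite{HWX}) have used fields of pole order \(3\) on \(2\)-jets in dimension two to produce a second independent differential equation.

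Several of our ingredients come from these papers. The variations of the jet in \S3 are Darondeau's geometric coordinate fields, and Lemma~\ref{lem:taylor} is a closed form of his building-block construction. The first line of \eqref{eq:F} gives Merker's finite difference fields. Writing a variation of the equation as a polynomial in an auxiliary variable, and lowering its degree by Taylor differences, is done for \(k=2\) in \cite{CHLX,HWX}.

The new ingredient is Lemma~\ref{lem:secant}, which writes down equations of a jet from the slopes of its secant lines. It is in the spirit of implicitization by moving lines (\cite{SC}). It replaces the triangular system responsible for the bound \(5k-2\) in \cite{Dar}. We need no change of jet coordinates, no Fa\`a di Bruno formula and no branched cover, and the same fields serve in both cases, for all \(c\). No result of the papers above is used in the proof.

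\subsubsection{Plan of the paper.}
In \S1 we describe the two jet spaces and give one criterion for a vector field to extend to both. In \S2 we construct the variations of the equations. In \S3 we check that the resulting fields span.

\section{Jets as Truncated Series}

\subsubsection{Vertical jets.}
Put \(R=\C[t]/(t^{k+1})\), and write \([t^{p}]\) for the coefficient of \(t^{p}\) in a series. Let
\[
  \Omega=\bigl\{(\gamma,P)\in R^{n+1}\times V_{d_{1}}\times\dotsb\times V_{d_{c}}
  :\ \gamma(0)\neq0,\ \text{all }P_{j}\neq0\bigr\}.
\]
The group \(G=R^{\times}\times(\C^{*})^{c}\) acts by \((\gamma,P)\mapsto(\lambda\gamma,\nu_{1}P_{1},\dotsc,\nu_{c}P_{c})\). The quotient is \(J_{k}\P^{n}\times S\); its standard charts are obtained by setting one \(\gamma_{i}\), and one coefficient of each \(P_{j}\), equal to \(1\). The space \(\Jv\) is the quotient of the subspace
\begin{equation}
  \label{eq:compact}
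  P_{j}(\gamma)=0\qquad(j=1,\dotsc,c).
\end{equation}

\subsubsection{Logarithmic vertical jets.}
In an affine chart of \(\P^{n}\times S\), let \(w_{j}\) be the equation of the \(j\)-th component of \(\mathcal{H}\). Those \(w_{j}\) that vanish at a given point are part of a coordinate system. By definition (\cite{Nog,DL}), a logarithmic jet at this point consists of the jets of the other coordinates, together with arbitrary values \(\omega_{j}\in\C[t]/(t^{k})\) for the logarithmic derivatives of these \(w_{j}\). The relation \(w_{j}'=\omega_{j}w_{j}\) in \(\C[t]/(t^{k})\) determines the jet of \(w_{j}\) from \(w_{j}(0)\) and \(\omega_{j}\). When \(w_{j}(0)\neq0\), it also determines \(\omega_{j}\) from the jet of \(w_{j}\). So a logarithmic jet is an ordinary jet together with \(\omega_{1},\dotsc,\omega_{c}\) satisfying these \(c\) relations.

Hence \(\Jl\) is the quotient of the subspace of \(\Omega\times(\C[t]/(t^{k}))^{c}\) defined by
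\begin{equation}
  \label{eq:log}
  P_{j}(\gamma)'-\omega_{j}P_{j}(\gamma)=0\qquad(j=1,\dotsc,c),
\end{equation}
where \(G\) acts by the translations \(\omega_{j}\mapsto\omega_{j}+d_{j}\lambda'/\lambda\). Over the complement of \(\mathcal{H}\), forgetting \(\omega\) identifies \(\Jl\) with an open subset of \(J_{k}\P^{n}\times S\).

\subsubsection{Pole orders.}
On \(\{Z_{0}\neq0\}\) we use the coordinates \(y_{i}=Z_{i}/Z_{0}\), and identify \(V_{d}\) with the polynomials of degree at most \(d\) in \(y\). Throughout,
\[
  z=(\gamma_{1}/\gamma_{0},\dotsc,\gamma_{n}/\gamma_{0})\in R^{n},
  \qquad x=z(0),
  \qquad v=z-x,
  \qquad u=y-x.
\]
If \(F(y)\) is a polynomial, whose coefficients may depend on the jet, \(F(z)\in R\) is obtained by substituting \(z(t)\) for \(y\). This substitution turns \(u\) into \(v\), which is divisible by \(t\).

A function of \(z\) has \textsl{pole order at most \(\ell\)} if its product with \(\gamma_{0}(0)^{\ell}\) is a polynomial in the coefficients of \(\gamma\). For series in \(t\) and for polynomials in \(y\) or \(P\), this is required of each coefficient. These bounds add under products. For series \(N,D\) in \(t\) and integers \(p,e\geq0\), expanding \(D^{-e}\) in powers of \(D-D(0)\) shows that
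\begin{equation}
  \label{eq:poles}
  D(0)^{p+e}\,[t^{p}]\frac{N}{D^{e}}
  \quad\text{is a polynomial in the coefficients of \(N\) and \(D\).}
\end{equation}
Thus \(x_{i}\) and \(u_{i}\) have pole order at most \(1\), and \(z_{1}^{e}\) has pole order at most \(k+e\). By the binomial formula, \(v_{1}^{q}=(z_{1}-x_{1})^{q}\) has pole order at most \(k+q\).

\subsubsection{Admissible vector fields.}
We write a vector field in the variables \((z,P)\) by its components \(\dot z\in R^{n}\) and \(\dot P_{j}\in V_{d_{j}}\), and put \(\partial_{i}=\partial/\partial y_{i}\).

\begin{definition}
The field \((\dot z,\dot P)\) is \textsl{admissible} if there are \(R\)-valued functions \(\mu_{1},\dotsc,\mu_{c}\) such that, identically,
\begin{equation}
  \label{eq:adm}
  \dot P_{j}(z)+\sum_{i=1}^{n}\dot z_{i}\,(\partial_{i}P_{j})(z)=\mu_{j}\,P_{j}(z)
  \qquad(j=1,\dotsc,c),
\end{equation}
where \(\dot z\) and \(\mu_{j}\) depend only on \(z\), each \(\dot P_{j}\) depends only on \(z\) and linearly on \(P_{j}\), and all of them have pole order at most \(2k\).
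\end{definition}

\begin{lemma}
\label{lem:extend}
The product of an admissible field by \(Z_{0}^{2k}\) extends to a global holomorphic section of \(T_{\Jv}\otimes\eta^{\star}\O_{\P^{n}}(2k)\), and to one of \(T_{\Jl}\otimes\eta^{\star}\O_{\P^{n}}(2k)\).
\end{lemma}

\begin{proof}
Lift it to the rational vector field \(\xi\) with components
\[
  \dot\gamma=(0,\gamma_{0}\dot z),\qquad \dot P_{j},\qquad \dot\omega_{j}=\mu_{j}',
\]
the last ones being omitted in the compact case. This field is \(G\)-invariant, because \(z\) is invariant, \(\dot P_{j}\) is linear in \(P_{j}\), and \(G\) acts on \(\omega_{j}\) by translations. As \(P_{j}(\gamma)=\gamma_{0}^{d_{j}}P_{j}(z)\), equation \eqref{eq:adm} gives
\[
  \xi\cdot P_{j}(\gamma)=\mu_{j}P_{j}(\gamma).
\]
Since \(\xi\) acts on the coefficients of a series, it commutes with \(d/dt\), and so
\begin{align*}
  \xi\cdot\bigl(P_{j}(\gamma)'-\omega_{j}P_{j}(\gamma)\bigr)
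  &=\bigl(\mu_{j}P_{j}(\gamma)\bigr)'-\mu_{j}'P_{j}(\gamma)-\omega_{j}\mu_{j}P_{j}(\gamma)\\
  &=\mu_{j}\bigl(P_{j}(\gamma)'-\omega_{j}P_{j}(\gamma)\bigr).
\end{align*}
Now \(\gamma_{0}(0)^{2k}\xi\) and \(\gamma_{0}(0)^{2k}\mu_{j}\) are polynomial. So \(\gamma_{0}(0)^{2k}\xi\) is holomorphic and preserves the ideals of \eqref{eq:compact} and \eqref{eq:log}. (Its local flow then preserves the reduced spaces as well.) The group \(G\) multiplies it by \(\lambda(0)^{2k}\), the character that defines \(\eta^{\star}\O_{\P^{n}}(2k)\), so it descends to the required sections.
\end{proof}

\section{Variations of the Equations}

In this section \(d\) is any integer with \(d\geq k\).

\subsubsection{Taylor truncation.}
To move the jet, we need to multiply \(F(z)\) by a power of \(v_{1}\) without raising the degree of \(F\).

\begin{lemma}
\label{lem:taylor}
For \(0\leq q\leq k\) there is a linear map \(L_{q}\colon V_{d}\to V_{d}\), whose matrix entries are polynomials of degree at most \(2k\) in \(x\), such that
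\[
  (L_{q}F)(z)=v_{1}^{q}\,F(z)\qquad\text{for all \(F\) and \(z\).}
\]
\end{lemma}

\begin{proof}
Factor each monomial of \(V_{d}\) as \(AB\), with \(\deg A\leq d-k\) and \(\deg B\leq k\). The polynomial \(u_{1}^{q}B(x+u)\) has total degree at most \(2k\) in \((x,u)\). Delete its terms of degree greater than \(k\) in \(u\), and call the result \(B_{q}\). With \(u=y-x\), it has degree at most \(k\) in \(y\) and at most \(2k\) in \(x\). The deleted terms vanish in \(R\) at \(y=z\), so we can take \(L_{q}(AB)=AB_{q}\).
\end{proof}

\subsubsection{Secant slopes.}
To move the equation while the jet stays fixed, we need polynomials that vanish on the jet. We take the slope of the line from \(y\) to \(z(t)\) and differentiate it in \(t\). For \(2\leq i\leq n\) and \(1\leq m\leq k\), set
\begin{equation}
  \label{eq:Phi}
  \Phi_{i,m}(y)=u_{1}^{m+1}\,[t^{m}]\,\frac{y_{i}-z_{i}(t)}{y_{1}-z_{1}(t)}.
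\end{equation}
For example, \(\Phi_{i,1}=z_{1}'(0)u_{i}-z_{i}'(0)u_{1}\) vanishes on the tangent line.

\begin{lemma}
\label{lem:secant}
The function \(\Phi_{i,m}\) is a polynomial of degree at most \(m\) in \(y\), with the following properties.
\begin{enumerate}
  \item[(a)] Its pole order is at most \(m+1\).
  \item[(b)] For every jet \(z\), the series \(\Phi_{i,m}(z)\) is divisible by \(t^{m+1}\).
  \item[(c)] If \(z=(t,0,\dotsc,0)+O(t^{2})\), then \(\Phi_{i,m}=y_{i}+\text{terms of higher degree}\).
\end{enumerate}
\end{lemma}

\begin{proof}
The slope is \((u_{i}-v_{i})/(u_{1}-v_{1})\). Expanding it in powers of \(v_{1}\) gives
\[
  \Phi_{i,m}
  =u_{i}\sum_{r=1}^{m}u_{1}^{m-r}\,[t^{m}]v_{1}^{r}
  \;-\;\sum_{r=0}^{m-1}u_{1}^{m-r}\,[t^{m}](v_{i}v_{1}^{r}),
\]
which has degree at most \(m\). For a jet as in (c) we have \(u=y\), \([t^{m}]v_{1}^{m}=1\) and \([t^{m}](v_{i}v_{1}^{m-1})=0\). This proves (c).

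The slope is also \(N/D\), with \(N=\gamma_{0}y_{i}-\gamma_{i}\) and \(D=\gamma_{0}y_{1}-\gamma_{1}\). Since \(D(0)=\gamma_{0}(0)u_{1}\), we have \(\gamma_{0}(0)^{m+1}\Phi_{i,m}=D(0)^{m+1}[t^{m}](N/D)\). So (a) follows from \eqref{eq:poles}.

Assertion (b) is a polynomial identity in the coefficients of \(z\), so we may assume that \(z_{1}'(0)\neq0\). Represent \(z\) by a polynomial curve. The slope of its secants,
\[
  h(s,t)=\frac{z_{i}(s)-z_{i}(t)}{z_{1}(s)-z_{1}(t)},
\]
is holomorphic near \((0,0)\), as one sees by dividing numerator and denominator by \(s-t\). For small \(s\neq0\), putting \(y=z(s)\) in \eqref{eq:Phi} gives
\[
  \Phi_{i,m}(z(s))=v_{1}(s)^{m+1}\,[t^{m}]h(s,t)=O(s^{m+1}).\qedhere
\]
\end{proof}

To each monomial \(y^{\alpha}\) of degree at most \(d\), other than \(1,y_{1},\dotsc,y_{1}^{k}\), we now attach the polynomial
\begin{equation}
  \label{eq:F}
  F_{\alpha}=
  \begin{cases}
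    u^{\beta}\,y^{\alpha-\beta}
    &\text{if }\abs{\alpha}>k,\text{ choosing }\beta\leq\alpha\text{ with }\abs{\beta}=k+1,\\[2pt]
    u^{\beta}\,\Phi_{i,k-\abs{\beta}}
    &\text{if }\abs{\alpha}\leq k,\text{ choosing }i\geq2\text{ with }y^{\alpha}=y^{\beta}y_{i}.
  \end{cases}
\end{equation}

\begin{corollary}
\label{cor:kernel}
Each \(F_{\alpha}\) lies in \(V_{d}\), has pole order at most \(k+1\), and satisfies \(F_{\alpha}(z)=0\) for every \(z\). If \(z=(t,0,\dotsc,0)+O(t^{2})\), the evaluation map \(V_{d}\to R\), \(F\mapsto F(z)\), is onto, and the \(F_{\alpha}\) form a basis of its kernel.
\end{corollary}

\begin{proof}
The factor \(u^{\beta}\) has degree \(\abs{\beta}\) and pole order at most \(\abs{\beta}\), and it becomes divisible by \(t^{\abs{\beta}}\) at \(y=z\). Together with Lemma~\ref{lem:secant}, this gives the first assertion. At the special jet, \(F_{\alpha}=y^{\alpha}+\text{terms of higher degree}\), by (c). So the \(F_{\alpha}\) and \(1,y_{1},\dotsc,y_{1}^{k}\) form a basis of \(V_{d}\). Evaluation kills the former, and sends the latter to \(1,v_{1},\dotsc,v_{1}^{k}\). These form a basis of \(R\), since \(v_{1}=t+O(t^{2})\).
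\end{proof}

\section{Global Generation at Regular Jets}

We prove the Main Theorem. Fix a point \(p=(z^{*},P^{*})\) as in the statement. As the jet is regular, we can choose the homogeneous coordinates on \(\P^{n}\) so that
\[
  z^{*}=(t,0,\dotsc,0)+O(t^{2}).
\]
Choose also linear forms \(a_{j}\) on \(V_{d_{j}}\) with \(a_{j}(P_{j}^{*})=1\).

\subsubsection{Three families of vector fields.}
Let \(e_{1},\dotsc,e_{n}\) be the standard basis of \(R^{n}\). For \(1\leq i\leq n\), \(1\leq j\leq c\), \(0\leq q\leq k\), and \(\alpha\) as in \eqref{eq:F} with \(d=d_{j}\), define
\[
  \begin{array}{lll}
    \mathsf{T}_{i,q}\colon & \dot z=v_{1}^{q}\,e_{i},\qquad & \dot P_{l}=-L_{q}(\partial_{i}P_{l})\quad\text{for }l=1,\dotsc,c,\\[4pt]
    \mathsf{K}_{j,\alpha}\colon & \dot z=0, & \dot P_{j}=a_{j}(P_{j})\,F_{\alpha},\\[4pt]
    \mathsf{M}_{j,q}\colon & \dot z=0, & \dot P_{j}=L_{q}P_{j}.
  \end{array}
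\]
In the last two lines, \(\dot P_{l}=0\) for \(l\neq j\). By Lemma~\ref{lem:taylor} and Corollary~\ref{cor:kernel}, these fields satisfy \eqref{eq:adm}, with \(\mu_{j}=v_{1}^{q}\) for \(\mathsf{M}_{j,q}\) and with all other multipliers zero. The pole orders of \(v_{1}^{q}\), \(L_{q}\) and \(F_{\alpha}\) are at most \(k+q\), \(2k\) and \(k+1\), and none of these exceeds \(2k\).

So all these fields are admissible. By Lemma~\ref{lem:extend}, it remains to show that their values span the tangent space at \(p\).

\subsubsection{Spanning the tangent space.}
Represent a tangent vector at \(p\) by a pair \((\dot z,\dot P)\). At \(p\), the powers \(1,v_{1},\dotsc,v_{1}^{k}\) form a basis of \(R\). After subtracting a linear combination of the \(\mathsf{T}_{i,q}\), we may therefore assume that \(\dot z=0\).

\smallskip
\textsl{Compact case.} The evaluation maps \(V_{d_{j}}\to R\) at \(z^{*}\) are onto, so the equations \(P_{j}(z)=0\) have independent differentials and \(\Jv\) is smooth at \(p\). The tangency of \((0,\dot P)\) means that \(\dot P_{j}(z^{*})=0\) for every \(j\). By Corollary~\ref{cor:kernel}, this vector is a linear combination of the \(\mathsf{K}_{j,\alpha}\).

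\smallskip
\textsl{Logarithmic case.} Near \(p\), the space \(\Jl\) is an open subset of \(J_{k}\P^{n}\times S\), and each \(P_{j}^{*}(z^{*})\) is a unit of \(R\). Hence the elements
\[
  (L_{q}P_{j}^{*})(z^{*})=v_{1}^{q}\,P_{j}^{*}(z^{*})\qquad(q=0,\dotsc,k)
\]
form a basis of \(R\). After subtracting a linear combination of the \(\mathsf{M}_{j,q}\), we may assume that \(\dot P_{j}(z^{*})=0\) for every \(j\). What is left is again a linear combination of the \(\mathsf{K}_{j,\alpha}\). \qed

\end{document}
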